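\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\bft}{\mathbf{T}}
\newcommand{\bfv}{\mathbf{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}

\title{Operator Counting in the Higgs Effective Field Theory at All Chiral Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The number $\cN_d$ of independent operators in the Higgs effective field theory has been tabulated up to chiral dimension $d=10$, and their CP properties at next-to-leading order. We analyse the Hilbert series at arbitrary $d$. The two highest coefficients of $\cN_d$ as a polynomial in the flavor number are found in closed form for every $d$. We prove an asymptotic formula for $\cN_d$ with explicit constants and relative error $O(d^{-1/4}\ln d)$. We also show that CP-even operators outnumber CP-odd ones at every order, and that the excess is asymptotic to an explicit multiple of $d^{11/16}\sqrt{\cN_d}$. The excess is evaluated exactly for any flavor number up to $d=10$, which extends the CP counting by six orders and corrects it at next-to-leading order.}

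\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Heavy particles beyond the Standard Model can be described at accessible energies by an effective field theory (EFT). If the Higgs boson is not assumed to belong to a doublet, the appropriate theory is the Higgs effective field theory (HEFT). It contains three Nambu-Goldstone bosons and a singlet $h$, and its operators are ordered by the chiral dimension $d$. Operator bases have been constructed at next-to-leading order (NLO, $d=3,4$)~\cite{BCK,Brivio,SXY1} and at the following order ($d=5,6$)~\cite{SXY2}.

The size of a basis can be found without constructing it, by means of the Hilbert series~\cite{LM,HLMM15,HLMM17}. This method was applied to the HEFT in Refs.~\cite{Graf22,SWY}. Sun, Wang and Yu~\cite{SWY} obtained the number of operators $\cN_d$ as a polynomial in the flavor number $n\equiv n_f$ for $d\le10$, and studied the CP properties at NLO for $n=1$. Alonso and Rahaman~\cite{AR} later gave another counting formula, with a code that evaluates it at a chosen order. For the Standard Model EFT (SMEFT), CP-odd operators were counted up to mass dimension 14 by Kondo, Murayama and Okabe~\cite{KMO}. In all these works the numbers are extracted one order at a time.

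Large orders were studied by Melia and Pal~\cite{MP}, who derived the growth of the number of operators with the scaling dimension in the SMEFT and similar theories. They projected onto singlets by a saddle-point approximation and left rigorous error bounds open; see also Ref.~\cite{CMP}. We know of no corresponding result for the HEFT in chiral counting.

In this work we study the same numbers $\cN_d$ as Ref.~\cite{SWY}, so right-handed neutrinos are included and $B-L$ is conserved. The results hold for every $n\geq1$.
\begin{itemize}
\item We find the two highest coefficients of $\cN_d$ in $n$ for all $d$, Eqs.~\eqref{eq:even}--\eqref{eq:nu2}. For instance, with $C_k$ the Catalan numbers,
\begin{equation}
\cN_{2k}=\frac{C_k^2\,C_{k+1}^3}{(k!)^2}\,n^{2k}+O(n^{2k-1})\,.
\end{equation}
\item We prove an asymptotic formula for $\cN_d$ at fixed $n$, Eq.~\eqref{eq:main}. It includes the overall constant and an error bound, and involves no averaging over $d$.
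\item We determine the excess $\Delta_d$ of CP-even over CP-odd operators. It is positive for all $d\ge3$. Its exact values for $d\le10$ are in Table~\ref{tab:delta}, and its asymptotic form is Eq.~\eqref{eq:sqrt}. At NLO the result removes the mismatch with Ref.~\cite{BCK} that was reported in Ref.~\cite{SWY}.
\end{itemize}

Sec.~\ref{sec:HS} sets up the Hilbert series and proves a general large-order formula. Sec.~\ref{sec:HEFT} applies these tools to the HEFT, and Sec.~\ref{sec:conc} concludes.

\section{Hilbert Series}
\label{sec:HS}

\subsection{Plethystic Exponential}

After the equations of motion are imposed, a field and its derivatives form a single particle module~\cite{HLMM17}
\begin{equation}
\bigoplus_{l\ge0}\Big(j_1+\frac l2,\;j_2+\frac l2\Big)\otimes\mathbf r
\label{eq:tower}
\end{equation}
of the group $K=\mathrm{Spin}(4)\times I$, where $\mathbf r$ is a representation of the internal group $I$. The $l$-th term has chiral dimension $\ell=\ell_0+l$, which we call its level. We call Eq.~\eqref{eq:tower} a tower when $\ell_0$ is a positive integer.

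Let $R$ be a finite sum of towers, with bosonic and fermionic parts $R^B_\ell$ and $R^F_\ell$ at level $\ell$. Products of fields form the Fock space of $R$, whose character is the plethystic exponential
\begin{equation}
Z(q,g)=\prod_{\ell\ge1}\frac{\det_{R_\ell^F}(1+q^\ell g)}{\det_{R_\ell^B}(1-q^\ell g)}\,,\qquad g\in K\,.
\end{equation}
We also write $1/P(q,g)=\det(1-qg)$, taken in the vector representation, and $[q^d]$ for the coefficient of $q^d$.

\subsection{IBP Redundancy and the Higgs Field}
\label{sec:IBP}

Since $h$ has level zero, an operator of given $d$ may contain any number $N$ of Higgs fields. The number $\cN_d$ counts the operators at large fixed $N$, modulo integration by parts (IBP). In Ref.~\cite{SWY} a sufficient $N$ is chosen empirically; other treatments of the Higgs form factors are given in Refs.~\cite{Graf22,AR}. An all-order analysis needs a definite bound, and we show that $N\ge\max(3,d)$ suffices. The argument uses the momentum-space rings of Refs.~\cite{HLMM17,dMKR}.

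The module of $h$ is $R_h=\mathbb C[p_\mu]/(p^2)$. On $R_h^{\otimes3}$ the total derivative acts as $\partial=p_1+p_2+p_3$. The seven polynomials $p_1^2,p_2^2,p_3^2,\partial_\mu$ in twelve variables have the zero set $\{p_1^2=p_2^2=p_1\cdot p_2=0\}$, of dimension five. They therefore form a regular sequence, and $R_h^{\otimes3}$ is a free $\mathbb C[\partial]$-module.

The tensor product of a free module with any module $M$ is again free, because $\mathbb C[\partial]\otimes M$ with the Leibniz action is freely generated by $1\otimes M$. A graded direct summand of a free module is also free. Hence for $N\ge3$ the space of all products containing $N$ Higgs fields is free over $\mathbb C[\partial]$. Its character modulo total derivatives is then exactly $1/P$ times its character, and no correction term $\Delta\mathcal H$ arises. Since the generators can be chosen to span an invariant subspace, this also holds for group elements that include CP.

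At level at most $d$, no more than $d$ Higgs fields carry derivatives. For $N\ge d$, this part of $\mathrm{sym}^N R_h$ is therefore isomorphic to the same part of the Fock space of the tower starting at $\partial h$. With that tower included in $R$,
\begin{equation}
\cN_d=[q^d]\int_K d\mu(g)\,\frac{Z(q,g)}{P(q,g)}\,.
\label{eq:HS}
\end{equation}

\subsection{Spurion Field}
\label{sec:spurion}

Custodial symmetry breaking is described by an isospin triplet $\bft$, whose self-contractions are divided out~\cite{SWY}. What remains are the harmonic polynomials in $\bft$, one multiplet of isospin $j$ in each degree $j$. Every multiplet of integer isospin built from the other fields thus gives exactly one operator.

If $\bft$ has level zero, this is the same as counting states with $T_3=0$. We may then drop $\bft$ and replace the isospin group by its $U(1)$ subgroup, as is known from Refs.~\cite{Graf22,GLMQ}. We use this scheme unless stated otherwise. If $\bft$ has level one, we keep $SU(2)$, with doublet eigenvalues $y^{\pm1}$, and insert in Eq.~\eqref{eq:HS} the factor
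\begin{equation}
\sum_{j\ge0}q^j\chi_j(y)=\frac{1+q}{(1-qy^2)(1-qy^{-2})}\,.
\label{eq:T1}
\end{equation}

\subsection{Charge Conjugation and Parity}
\label{sec:cp}

Let $\Theta$ be the CP transformation. It exchanges the factors $(g_L,g_R)$ of $\mathrm{Spin}(4)$ and acts on $I=SU(3)\times U(1)^2$ by complex conjugation. On a Weyl field it acts as $\psi\to i\sigma_2\psi^\dagger$ up to a phase, so $\Theta^2=(-1)^F$. As in Ref.~\cite{KMO}, the numbers of CP-even and CP-odd operators are
\begin{equation}
\cN_d^\pm=\frac{\cN_d\pm\Delta_d}{2}\,,\qquad
\Delta_d=[q^d]\int_K d\mu(g)\,\frac{Z(q,g\Theta)}{P(q,g\Theta)}\,.
\label{eq:pm}
\end{equation}
We do not subtract CP-odd operators that can be removed by rephasing fields.

Suppose that $R=R_+\oplus R_-$, where $K$ preserves the two summands and $\Theta$ exchanges them. Then $g\Theta$ is block off-diagonal, and for either sign
\begin{equation}
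\det\nolimits_{R}(1\pm q^\ell g\Theta)=\det\nolimits_{R_+}\big(1-(-1)^Fq^{2\ell}\hat g\big)\,,\qquad \hat g=g\,\Theta g\Theta^{-1}\,.
\end{equation}
Hence $Z(q,g\Theta)=Z_+(q^2,\hat g)$, where $Z_+$ is the ordinary Fock character of $R_+$. The components of $\hat g$ are as follows.
\begin{itemize}
\item The $U(1)$ components are trivial.
\item The Lorentz component is conjugate to $(u,u)$, where $u=g_Lg_R$ is Haar distributed in $SU(2)$.
\item The color component $UU^*$ has eigenvalues $(z,1,z^{-1})$, where $z$ follows the Haar measure of $Sp(2)=SU(2)$~\cite{Graf20}. We call this group $SU(2)_c$.
\end{itemize}

On the vector $\mathbb C^2\otimes\mathbb C^2$, parity is minus the exchange of the two factors. This gives $1/P(q,g\Theta)=(1-q^2)(1+q\tr u+q^2)$. Now let $s_k$ and $t_k$ be the multiplicities of spin $0$ and spin $\frac12$ among the $SU(2)_c$ singlets at level $k$ in the Fock space of $R_+$. Eq.~\eqref{eq:pm} becomes
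\begin{equation}
\Delta_{2k}=s_k-s_{k-2}\,,\qquad \Delta_{2k+1}=t_k-t_{k-1}\,.
\label{eq:half}
\end{equation}

\subsection{Large-order Limit}
\label{sec:limit}

Eqs.~\eqref{eq:HS} and~\eqref{eq:half} both have the form $[q^k]\int_K d\mu\,FZ$, with a simple class function $F(q,g)$. We evaluate such coefficients by a local limit argument, of the kind used for weighted partitions in Ref.~\cite{GSE}. The Gaussian approximation near the identity is that of Ref.~\cite{MP}. The main additional step is a uniform bound on the rest of the group.

In this subsection $K$ is $\mathrm{Spin}(4)$ or its diagonal $SU(2)$, times a product of $U(1)$, $SU(2)$ and $SU(3)$ factors. Put $q=e^{-\beta+i\tau}$ and $Z(\beta)=Z(e^{-\beta},1)$. We collect the torus angles into $\xi=(\sigma,\vartheta)$, where $\sigma$ consists of $\tau$ and the Lorentz angles, and $\vartheta$ of the internal angles. A weight vector $j$ of $R$, or mode, has level $\ell_j$ and phase $w_j\cdot\xi$ with $w_j$ integral. With $x_j=e^{-\beta\ell_j}$, define
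\begin{equation}
\Sigma(\xi)=\sum_j\frac{x_j\,(w_j\cdot\xi)^2}{(1\mp x_j)^2}\,,
\end{equation}
where the upper sign is for bosons. Let $\Gamma$ be the set of $\xi$ that act trivially on $R$. Measuring $\xi$ from the nearest point of $\Gamma$, put
\begin{equation}
\rho^2=\beta^{-5}|\sigma|^2+\beta^{-3}|\vartheta|^2\,.
\end{equation}
We make three assumptions.
\begin{enumerate}
\item $\Gamma$ is finite and consists of central elements of $K$ with $\tau=0$.
\item At each level the $U(1)$ charges sum to zero among the bosons and among the fermions. The form $\Sigma$ is $v_0\tau^2+\sum_iv_i|\theta_i|^2$, with one term for each factor of $K$. Here an $SU(2)$ doublet has eigenvalues $e^{\pm i\theta}$, and for $SU(3)$, $|\theta|^2$ is the sum of the three squared eigenangles.
\item $F$ is analytic for $|q|<1$ and bounded by a power of $1/\beta$. For $\rho\le\beta^{-1/4}$ it equals $F_0\,[1+O(\beta(1+\rho)^2)]$, where $F_0$ is a positive constant times a power of $\beta$.
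\end{enumerate}
We claim that for $\beta\to0$ and $k=-\partial_\beta\ln Z(\beta)+O(\beta^{-1})$,
\begin{equation}
[q^k]\int_K d\mu\,FZ=\frac{|\Gamma|\,F_0\,e^{\beta k}Z(\beta)}{\sqrt{2\pi v_0}}\,\prod_iJ_i\;\big[1+O(\beta)\big]\,,
\label{eq:llt}
\end{equation}
where
\begin{equation}
J_{U(1)}=\frac1{\sqrt{2\pi v}}\,,\qquad J_{SU(2)}=\sqrt{\frac{2}{\pi v^3}}\,,\qquad J_{SU(3)}=\frac1{\sqrt3\,\pi v^4}\,.
\label{eq:J}
\end{equation}

We first record the size of the $v_i$. For each internal weight, a tower has $\ell^2+O(\ell)$ modes at level $\ell$. Among them, the mean square of either Lorentz weight is $\ell^2/3+O(\ell)$. If $\ln Z(\beta)\sim A\beta^{-3}$, comparison of the sums with integrals gives
\begin{equation}
v_0\simeq\frac{12A}{\beta^5}\,,\qquad v_L\simeq v_R\simeq\frac{4A}{\beta^5}\,,\qquad
\Sigma(0,\vartheta)\simeq\frac{\pi^2}{6\beta^3}\Big[2\sum_{\rm bos}+\sum_{\rm ferm}\Big](w\cdot\vartheta)^2\,.
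\label{eq:var}
\end{equation}
The last sums run over the internal weights of all towers. For the diagonal $SU(2)$ one has $v=v_L+v_R$. Here and below, $\simeq$ means a relative error $O(\beta\ln\beta^{-1})$. The logarithm comes from the bosonic sum $\sum_\ell\ell\, e^{-\beta\ell}(1-e^{-\beta\ell})^{-2}$.

To prove Eq.~\eqref{eq:llt}, let $\varphi(\xi)=Z(e^{-\beta+i\tau},g)/Z(\beta)$. By the formulae of Cauchy and Weyl, the left-hand side is $e^{\beta k}Z(\beta)$ times the torus average of $WFe^{-ik\tau}\varphi$, where $W\geq0$ is the Weyl density. In the proof, $c$ denotes positive constants independent of $\beta$ and $\xi$.

\paragraph{Away from $\Gamma$.}
For $0<x<1$, both $(1-x)/|1-xe^{i\alpha}|$ and $|1+xe^{i\alpha}|/(1+x)$ are at most $\exp[-x(1-\cos\alpha)/4]$. Therefore
\begin{equation}
-\ln|\varphi(\xi)|\ge\frac14\sum_jx_j\big[1-\cos(w_j\cdot\xi)\big]\,.
\label{eq:cos}
\end{equation}
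Three components of the derivative have level and Lorentz weights $e_1=(1,1,1)$, $e_2=(1,-1,1)$ and $e_3=(1,1,-1)$. The fourth has $e_2+e_3-e_1$. Let $w$ be a weight of the lowest level of a tower, and let $m=\lfloor1/\beta\rfloor\ge2$. The tower contains $m^3$ distinct modes with weights $w+\sum_ak_ae_a$, $0\le k_a<m$, and all of them have $x_j\ge c$.

Put $\alpha_0=w\cdot\xi$ and $\alpha_a=e_a\cdot\xi$, reduced to $[-\pi,\pi]$. Let $E$ be the mean of $1-\cos(\alpha_0+\sum_ak_a\alpha_a)$ over these modes. Summing the geometric series in $k_a$ gives
\begin{equation}
E\ge1-\left|\frac{\sin(m\alpha_a/2)}{m\sin(\alpha_a/2)}\right|\ge c\min(1,m^2\alpha_a^2)\,,\qquad a=1,2,3\,.
\end{equation}
If $m\sum_a|\alpha_a|\ge|\alpha_0|/2$, this also gives $E\ge c\alpha_0^2$. Otherwise every phase lies at a distance of at least $|\alpha_0|/2$ from $2\pi\mathbb Z$, and the same bound follows. In both cases
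\begin{equation}
E\ge c\min\Big(1,\;\alpha_0^2+m^2\sum_a\alpha_a^2\Big)\,.
\end{equation}

The $e_a$ and the finitely many $w$ generate the same lattice as all the $w_j$. Their phases therefore vanish simultaneously only on $\Gamma$. By compactness, outside a fixed small neighborhood of $\Gamma$ some $w$ has $E\ge c$. Inside that neighborhood the phases are linear in $\xi$. The $\alpha_a$ determine $\sigma$, and since $\Gamma$ is finite, all the phases together determine $\xi$. So some $w$ has $E\ge c\min(1,|\vartheta|^2+m^2|\sigma|^2)$. Eq.~\eqref{eq:cos} now gives, on the whole torus,
\begin{equation}
|\varphi(\xi)|\le\exp\big[-c\min(\beta^{-3},\rho^2)\big]\,.
\end{equation}
The region $\rho>\beta^{-1/4}$ thus contributes less than any power of $\beta$.

\paragraph{Near $\Gamma$.}
Both $W$ and $\varphi$ are invariant under $\Gamma$, so it suffices to expand around $\xi=0$. The third derivative of $\ln(1\mp xe^{i\alpha})$ is bounded by $2x/(1-x)^3$ for all real $\alpha$. The remainder of the second-order Taylor expansion of $\ln\varphi$ is therefore at most a constant times
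\begin{equation}
\sum_{\ell\ge1}\frac{\ell^2\,(\ell^3|\sigma|^3+|\vartheta|^3)\,e^{-\beta\ell}}{(1-e^{-\beta\ell})^3}=O\big(\rho^3\beta^{3/2}\ln\beta^{-1}\big)\,.
\end{equation}
By the second assumption the linear term is $-i\tau\,\partial_\beta\ln Z$, which cancels $-ik\tau$ up to $O(\rho\beta^{3/2})$. The density $W$ equals its leading homogeneous polynomial $W_0\ge0$ times $1+O(|\xi|^2)$. Hence for $\rho\le\beta^{-1/4}$,
\begin{equation}
WFe^{-ik\tau}\varphi=W_0\,F_0\,e^{-\Sigma(\xi)/2}\,\big[1+O(\beta(1+\rho)^3)\big]\,.
\end{equation}
By Eq.~\eqref{eq:var}, $\Sigma$ is comparable to $\rho^2$. The error term therefore integrates to a relative $O(\beta)$, and the integral can be extended over all real $\xi$.

It remains to evaluate the Gaussian integrals. For $SU(2)$ the measure is $\theta^2d\theta/\pi$. For $SU(3)$ it is $\prod_{a<b}(\theta_a-\theta_b)^2\,d\theta_1d\theta_2/(24\pi^2)$, and
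\begin{equation}
\int d\theta_1d\theta_2\prod_{a<b}(\theta_a-\theta_b)^2e^{-|\theta|^2/2}=\frac{24\pi}{\sqrt3}\,.
\end{equation}
These give Eq.~\eqref{eq:J} and complete the proof of Eq.~\eqref{eq:llt}.

\section{Effective Operators in Higgs EFT}
\label{sec:HEFT}

\subsection{Building Blocks}

We use the fields and chiral dimensions of Ref.~\cite{SWY}. By Secs.~\ref{sec:IBP} and~\ref{sec:spurion}, they reduce to the towers in Table~\ref{tab:fields}. The phases $y$ and $x$ are conjugate to the integer charges $2T_3$ and $3(B-L)$. The color and $B-L$ content of the fermions is
\begin{equation}
X=x^3+x\,\chi_{\mathbf 3}+x^{-1}\chi_{\bar{\mathbf 3}}+x^{-3}\,.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
\hline
Fields & $\ell_0$ & $(j_1,j_2)$ & Internal character\\
\hline\hline
$\partial h,\ \bfv^3,\ \bfv^\pm$ & 1 & $(\frac12,\frac12)$ & $2+y^2+y^{-2}$\\
$B,\ W,\ G$ & 2 & $(1,0)$ and $(0,1)$ & $2+y^2+y^{-2}+\chi_{\mathbf 8}$\\
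$Q_{L,R},\ L_{L,R}$ and conjugates & 1 & $(\frac12,0)$ and $(0,\frac12)$ & $n\,(y+y^{-1})X$\\
\hline
\end{tabular}
\caption{The towers of the HEFT. $\bfv_\mu$ is the Goldstone current.}
\label{tab:fields}
\end{table}

\subsection{Flavor Dependence at All Chiral Dimensions}

The character of one fermion generation is
\begin{equation}
\chi_\psi(q,g)=q\,\omega(g)\,\big[1+q(\chi_v-1)+O(q^2)\big]\,,\qquad
\omega=\big(\chi_{(\frac12,0)}+\chi_{(0,\frac12)}\big)(y+y^{-1})X\,,
\end{equation}
where $\chi_v$ is the vector character. Let $\phi_1,\phi_2$ be the rotation angles of $SO(4)$, and put $y^2=e^{i\phi_3}$. Let $\phi_4,\phi_5,\phi_6$ be the eigenangles of $x^{-2}U$ with $U\in SU(3)$; this matrix is Haar distributed in $U(3)$. Since $X=x^3\det(1+x^{-2}U)$, the character $\omega$ factorizes completely. With $\eta_i=2\cos\phi_i$,
\begin{equation}
\omega^2=\prod_{i=1}^6(2+\eta_i)\,,\qquad \omega_2\equiv\omega(g^2)=\prod_{i=1}^6\eta_i\,,\qquad \chi_v=\eta_1+\eta_2\,.
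\end{equation}
The integrand of Eq.~\eqref{eq:HS} is
\begin{equation}
\big[1+q\chi_v(1+\eta_3)+O(q^2)\big]\exp\Big[n\chi_\psi(q,g)-\frac n2\chi_\psi(q^2,g^2)+\dots\Big]\,.
\end{equation}

A Lorentz scalar contains an even number of fermions. For $d=2k$ or $2k+1$, the powers $n^{2k}$ and $n^{2k-1}$ are therefore the highest possible, and both come from terms with exactly $2k$ fermions. Define
\begin{equation}
\nu_k=\frac{\int d\mu\,\omega^{2k}}{(2k)!}\,,\qquad
\lra{\,\cdot\,}_k=\frac{\int d\mu\,\omega^{2k}(\,\cdot\,)}{\int d\mu\,\omega^{2k}}\,,\qquad
D_k=\chi_v(1+\eta_3)+2k(\chi_v-1)\,.
\end{equation}
The leading coefficients of $\cN_{2k}$ and $\cN_{2k+1}$ are then $\nu_k$ and $\nu_k\lra{D_k}_k$. The subleading coefficients of $\cN_{2k+2}$ and $\cN_{2k+3}$ are $-\frac12\nu_k\lra{\omega_2}_k$ and $-\frac12\nu_k\lra{\omega_2D_k}_k$.

The measure $\omega^{2k}d\mu$ is a product over $U(1)$, $SO(4)$ and $U(3)$. Each factor is computed from the Fourier coefficients $b_j=\binom{2k}{k+j}$ of $(2+\eta)^k$.

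For $U(1)$ the normalization is $b_0$, and the moments $\mu_r=\lra{\eta_3^r}_k$ are
\begin{align}
\mu_1&=\frac{2k}{k+1}\,,&\mu_2&=\frac{4(k^2+k+1)}{(k+1)(k+2)}\,,\notag\\
\mu_3&=\frac{8k(k^2+3k+5)}{(k+1)(k+2)(k+3)}\,,&\mu_4&=\frac{16(k^4+6k^3+17k^2+12k+9)}{(k+1)(k+2)(k+3)(k+4)}\,.
\end{align}

For $SO(4)$ the Weyl density is $(\eta_1-\eta_2)^2/4$. The normalization is $\frac12b_0^2(\mu_2-\mu_1^2)=C_kC_{k+1}$, where $C_k=b_0/(k+1)$, and
\begin{align}
\lra{\chi_v}_k&=\frac{\mu_3-\mu_1\mu_2}{\mu_2-\mu_1^2}=\frac{4k}{k+3}\,,\notag\\
\lra{\eta_1\eta_2}_k&=\frac{\mu_1\mu_3-\mu_2^2}{\mu_2-\mu_1^2}=\frac{4(k^2-k-3)}{(k+2)(k+3)}\,,\notag\\
\lra{\eta_1\eta_2\chi_v}_k&=\frac{\mu_1\mu_4-\mu_2\mu_3}{\mu_2-\mu_1^2}=\frac{16k(k^2-1)}{(k+2)(k+3)(k+4)}\,.
\end{align}

For $U(3)$ we use Heine's identity. If an even function $a(\phi)$ has Fourier coefficients $a_j$, the Haar average of $\prod_ia(\phi_i)$ is
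\begin{equation}
\det(a_{i-j})_{3\times3}=(a_0-a_2)(a_0^2+a_0a_2-2a_1^2)\,.
\end{equation}
Taking $a_j=b_j$ gives the normalization $C_kC_{k+1}^2$, which is a case of the Keating-Snaith moment formula~\cite{KS}. Taking $a_j=b_{j-1}+b_{j+1}$ gives
\begin{equation}
\lra{\eta_4\eta_5\eta_6}_k=\frac{8k(k^2-k-3)}{(k+2)(k+3)^2}\,.
\end{equation}

Multiplying the three factors, we obtain for every $d\ge3$
\begin{align}
\cN_{2k}&=\nu_k\,n^{2k}-\nu'_{k-1}\,n^{2k-1}+O(n^{2k-2})\,,\label{eq:even}\\
\cN_{2k+1}&=\frac{2k(3k^2+6k-1)}{(k+1)(k+3)}\,\nu_k\,n^{2k}-\nu''_{k-1}\,n^{2k-1}+O(n^{2k-2})\,,
\end{align}
where
\begin{align}
\nu_k&=\frac{C_k^2C_{k+1}^3}{(k!)^2}\,,\qquad
\nu'_k=\frac{32k^2(k^2-k-3)^2}{(k+1)(k+2)^2(k+3)^3}\,\nu_k\,,\\
\nu''_k&=\frac{64k^2(k^2-k-3)(3k^5+9k^4+5k^3+16k^2+16k-4)}{(k+1)(k+2)^3(k+3)^3(k+4)}\,\nu_k\,.\label{eq:nu2}
\end{align}
The first values are listed in Table~\ref{tab:flavor}. All sixteen coefficients with $d\le10$ agree with Table~5 of Ref.~\cite{SWY}.

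\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l||c|l}
\hline
$d$ & Highest terms of $\cN_d$ & $d$ & Highest terms of $\cN_d$\\
\hline\hline
3 & $16n^2+0\cdot n$ & 4 & $125n^4-2n^3$\\
5 & $\frac{2300}{3}n^4+4n^3$ & 6 & $\frac{17150}{9}n^6-\frac83n^5$\\
7 & $\frac{188650}{9}n^6+\frac{248}{3}n^5$ & 8 & $\frac{50421}{2}n^8-\frac{686}{3}n^7$\\
9 & $\frac{2045652}{5}n^8-\frac{349076}{45}n^7$ & 10 & $\frac{7043652}{25}n^{10}-\frac{84672}{5}n^9$\\
11 & $\frac{30522492}{5}n^{10}-\frac{2356704}{5}n^9$ & 12 & $\frac{1061487141}{400}n^{12}-\frac{3461931}{8}n^{11}$\\
\hline
\end{tabular}
\caption{The first cases of Eqs.~\eqref{eq:even}--\eqref{eq:nu2}.}
\label{tab:flavor}
\end{table}

\subsection{Growth of the Number of Operators}

We now fix $n\ge1$ and apply Eq.~\eqref{eq:llt} to Eq.~\eqref{eq:HS}.

First we find $\Gamma$. Trivial action on $\partial h$ requires $g_L$ and $g_R$ to be signs, with $e^{i\tau}=g_Lg_R$. Fermions of the two chiralities have the same internal weights, so $g_L=g_R=\epsilon$ and $\tau=0$. The gluons require $U$ to be a cube root of unity $\varpi$, and $\bfv^\pm$ require $y=\pm1$. The quarks then fix $x=\epsilon y/\varpi$, and the leptons are automatically invariant. Hence $|\Gamma|=2\cdot3\cdot2=12$.

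Next, $F=1/P$ is a product of four factors $1-e^{-\beta+ie_a\cdot\xi}$, so $F_0=\beta^4$. The spectrum is symmetric under $y\to y^{-1}$ and under conjugation of $I$, and the non-abelian generators are traceless. This verifies the second assumption. Eq.~\eqref{eq:var} and Table~\ref{tab:fields} give
\begin{equation}
v_{SU(3)}\simeq\frac{4\pi^2(n+3)}{3\beta^3}\,,\qquad v_y\simeq\frac{8\pi^2(2n+3)}{3\beta^3}\,,\qquad v_x\simeq\frac{16\pi^2n}{\beta^3}\,.
\label{eq:vint}
\end{equation}

To expand $Z(\beta)$ we follow Meinardus~\cite{Mein}. At level $\ell\ge1$ there are $4(\ell+1)^2+24(\ell^2-1)$ bosonic and $32n\ell(\ell+1)$ fermionic modes. The Mellin transform of $\ln Z(\beta)$ is therefore
\begin{equation}
\Gamma(s)\zeta(s+1)\Big\{28\zeta(s-2)+8\zeta(s-1)-20\zeta(s)+32n(1-2^{-s})\big[\zeta(s-2)+\zeta(s-1)\big]\Big\}\,.
\end{equation}
It decays exponentially in vertical strips. Shifting the inversion contour past the poles at $s=3,2,1,0$ gives
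\begin{equation}
\ln Z(\beta)=\frac{A_3}{\beta^3}+\frac{A_2}{\beta^2}+\frac{A_1}{\beta}-\frac{28}{3}\ln\beta+A_0+O(\beta)\,,
\end{equation}
with
\begin{gather}
A_3=\frac{28\pi^4}{45}(n+1)\,,\qquad A_2=8\zeta(3)(3n+1)\,,\qquad A_1=-\frac{10\pi^2}{3}\,,\notag\\
A_0=28\zeta'(-2)+8\zeta'(-1)+10\ln2\pi-\frac{8n}{3}\ln2\,.
\end{gather}
The same contour shift justifies differentiating this expansion. We may thus choose $\beta$ as the small positive solution of
\begin{equation}
d=3A_3\beta^{-4}+2A_2\beta^{-3}+A_1\beta^{-2}\,.
\label{eq:saddle}
\end{equation}
Eq.~\eqref{eq:llt} then gives
\begin{equation}
\cN_d\simeq\kappa_n\,\beta^{73/2}e^{\beta d}Z(\beta)\,,\qquad
\kappa_n=\frac{3^{9/2}}{2^{17}\pi^{27/2}A_3^{7/2}(n+3)^4\sqrt{n(2n+3)}}\,.
\label{eq:Nbeta}
\end{equation}

Finally we eliminate $\beta$ in favor of
\begin{equation}
\lambda=\Big(\frac{d}{3A_3}\Big)^{1/4}\,.
\end{equation}
Eq.~\eqref{eq:saddle} gives $\beta^{-1}=\lambda+\delta$ with $\delta=-A_2/(6A_3)+O(\lambda^{-1})$. Using
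\begin{equation}
\beta d+A_3\beta^{-3}=A_3(4\lambda^3+6\lambda\delta^2-2\delta^3)+O(\lambda^{-1})\,,
\end{equation}
we arrive at the following formula, valid for fixed $n\ge1$ and $d\to\infty$ through all integers:
\begin{equation}
\boxed{\begin{aligned}
\cN_d=\frac{\kappa_n}{\lambda^{163/6}}\exp\bigg[&4A_3\lambda^3+A_2\lambda^2+\Big(A_1-\frac{A_2^2}{6A_3}\Big)\lambda\\
&+A_0-\frac{A_1A_2}{6A_3}+\frac{A_2^3}{27A_3^2}\bigg]\Big[1+O\big(d^{-1/4}\ln d\big)\Big]\,.
\end{aligned}}
\label{eq:main}
\end{equation}
In particular $\ln\cN_d\sim\frac{4\pi}{3}\big[\frac{28}{15}(n+1)\big]^{1/4}d^{3/4}$. The term $A_2\lambda^2\propto d^{1/2}$ is present because the chiral dimensions of the scalars and fermions differ from their canonical dimensions. The expansion parameter is $1/\lambda$, and $\lambda<1$ for $d\le10$, so Eq.~\eqref{eq:main} does not replace the exact counts there.

The second scheme of Ref.~\cite{SWY}, in which $\bft$ has level one, follows in the same way. The factor in Eq.~\eqref{eq:T1} multiplies $F_0$ by $2/\beta^2$. Replacing $J_{U(1)}$ by $J_{SU(2)}$ gives a factor $2/v_y$, and $\Gamma$ is unchanged. The number of operators in that scheme is therefore
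\begin{equation}
\cN'_d=\frac{3\,\cN_d}{2\pi^2(2n+3)\lambda}\Big[1+O\big(d^{-1/4}\ln d\big)\Big]\,.
\end{equation}

\subsection{CP Property of the Operators}

CP exchanges $\bfv^+$ with $\bfv^-$, and left-handed field strengths and fermions with right-handed ones. Since $h$ is CP-even and the neutral Goldstone boson is CP-odd, it also exchanges $\partial h+i\bfv^3$ with $\partial h-i\bfv^3$. So Sec.~\ref{sec:cp} applies, with $R_+$ made of $\partial h+i\bfv^3$, $\bfv^+$ and all the left-handed towers.

Write $[j]$ for spin $j$ of the diagonal $SU(2)$, and let $c$ now denote the doublet character of $SU(2)_c$. A color triplet or antitriplet becomes $1+c$, and an octet becomes $2c+c^2$. Level $\ell$ of $R_+$ is then
\begin{align}
\text{bosons:}&\quad 2[0]+\gamma\big([1]+\dots+[\ell-1]\big)+2[\ell]\,,&\gamma&=6+2c+c^2\,,\notag\\
\text{fermions:}&\quad f\big([\tfrac12]+\dots+[\ell-\tfrac12]\big)\,,&f&=4n(2+c)\,.
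\end{align}
The two bosonic singlets $2[0]$ at each level can be factored out. Let $\bar s_k$ and $\bar t_k$ be the multiplicities computed without them. Eq.~\eqref{eq:half} becomes
\begin{align}
\sum_k\Delta_{2k}\,q^k&=\frac{1-q^2}{\prod_\ell(1-q^\ell)^2}\sum_k\bar s_kq^k\notag\\
&=(1+2q+4q^2+8q^3+15q^4+26q^5+\dots)\sum_k\bar s_kq^k\,,\notag\\
\sum_k\Delta_{2k+1}\,q^k&=\frac{1-q}{\prod_\ell(1-q^\ell)^2}\sum_k\bar t_kq^k=(1+q+3q^2+5q^3+\dots)\sum_k\bar t_kq^k\,.
\label{eq:conv}
\end{align}
Both prefactors have strictly positive coefficients. The multiplicities are non-negative, with $\bar s_0=1$ and $\bar t_1=8n$. It follows that $\Delta_d>0$ for every $d\ge3$.

\paragraph{Exact values up to chiral dimension 10.}
Let $\cB_k$ and $\cF_k$ be level $k$ of the remaining bosonic and fermionic Fock spaces, with $\cB_0=\cF_0=[0]$. We write $S^r$ and $\Lambda^r$ for symmetric and exterior powers, and $S_{21}$, $S_{22}$, $S_{211}$ for the mixed symmetries. The Clebsch-Gordan rule gives
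\begin{align}
\cB_1&=2[1]\,,\qquad \cB_2=3[0]+(\gamma+1)[1]+5[2]\,,\notag\\
\cB_3&=2\gamma[0]+(3\gamma+10)[1]+(3\gamma+6)[2]+10[3]\,,\notag\\
\cB_4&=(15+3\gamma+S^2\gamma)[0]+\dots\,,\qquad
\cB_5=(6+18\gamma+\gamma^2+2\Lambda^2\gamma)[0]+\dots\,,
\end{align}
where the dots stand for higher spins. In $\cB_4$ the level partitions $1111$, $112$, $22$, $13$ contribute $6$, $\gamma+6$, $S^2\gamma+3$, $2\gamma$ to spin zero. In $\cB_5$ the partitions $1112$, $113$, $122$, $14$, $23$ contribute $6\gamma+4$, $4\gamma$, $2\Lambda^2\gamma+4\gamma+2$, $2\gamma$, $\gamma^2+2\gamma$. For the fermions,
\begin{align}
\cF_1&=f[\tfrac12]\,,\qquad \cF_2=S^2f\,[0]+f[\tfrac12]+\Lambda^2f\,[1]+f[\tfrac32]\,,\notag\\
\cF_3&=f^2[0]+(f+S_{21}f)[\tfrac12]+2f^2[1]+(f+\Lambda^3f)[\tfrac32]+f^2[2]+f[\tfrac52]\,,\notag\\
\cF_4&=(f^2+2S^2f+S_{22}f)[0]+(f+fS^2f+2f\Lambda^2f)[\tfrac12]\notag\\
&\quad+(2f^2+S^2f+3\Lambda^2f+S_{211}f)[1]+\dots\,,\notag\\
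\cF_5&=(3f^2+f^2\Lambda^2f)[0]+\dots\,.
\end{align}

Let $\lra{\cdot}$ denote the $SU(2)_c$ average, for which $\lra{c^2}=1$, $\lra{c^4}=2$ and the odd moments vanish. In terms of the power sums $p_r=4n(2+z^r+z^{-r})$, one has $S^2f,\Lambda^2f=\frac12(p_1^2\pm p_2)$ and
\begin{equation}
S_{21}f=\frac{p_1^3-p_3}{3}\,,\quad S_{22}f=\frac{p_1^4+3p_2^2-4p_1p_3}{12}\,,\quad S_{211}f=\frac{p_1^4-2p_1^2p_2-p_2^2+2p_4}{8}\,.
\end{equation}
The required averages are
\begin{gather}
\lra\gamma=7\,,\quad\lra{S^2\gamma}=30\,,\quad\lra{\Lambda^2\gamma}=24\,,\quad\lra f=8n\,,\quad\lra{\gamma f}=64n\,,\notag\\
\lra{S^2f},\lra{\Lambda^2f}=40n^2\pm2n\,,\qquad\lra{\gamma S^2f},\lra{\gamma\Lambda^2f}=352n^2\pm16n\,,\notag\\
\lra{fS^2f},\lra{f\Lambda^2f}=448n^3\pm16n^2\,,\qquad\lra{S_{21}f}=\tfrac13(896n^3-8n)\,,\notag\\
\lra{S_{22}f}=896n^4-8n^2\,,\qquad\lra{f^2\Lambda^2f}=5376n^4-192n^3\,,\notag\\
\lra{S_{211}f}=1344n^4-96n^3-4n^2+2n\,.
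\end{gather}
We now project $\sum_j\cB_j\cF_{k-j}$ onto spins $0$ and $\frac12$, using $S_{21}f+\Lambda^3f=f\Lambda^2f$. This gives $\bar s_1=\bar t_0=0$ and
\begin{align}
\bar s_2&=3+\lra{S^2f}=40n^2+2n+3\,,\notag\\
\bar s_3&=14+\lra{f^2+2\Lambda^2f}=160n^2-4n+14\,,\notag\\
\bar s_4&=66+\lra{5f^2+5S^2f+(\gamma+1)\Lambda^2f+S_{22}f}=896n^4+984n^2-8n+66\,,\notag\\
\bar s_5&=234+\lra{(2\gamma+17)f^2+(2\gamma+2)S^2f+(3\gamma+16)\Lambda^2f+f^2\Lambda^2f+2S_{211}f}\notag\\
&=8064n^4-384n^3+5240n^2-40n+234\,,\notag\\
\bar t_2&=3\lra f=24n\,,\notag\\
\bar t_3&=\lra{(\gamma+9)f+S_{21}f}=\tfrac13(896n^3+400n)\,,\notag\\
\bar t_4&=\lra{(7\gamma+25)f+fS^2f+4f\Lambda^2f}=2240n^3-48n^2+648n\,.
\end{align}
Substitution in Eq.~\eqref{eq:conv} gives Table~\ref{tab:delta}. Together with the totals $\cN_d$ in Table~5 of Ref.~\cite{SWY}, it determines $\cN_d^\pm$ for every $n$. Table~\ref{tab:cp} shows the cases $n=1$ and $n=3$. In every entry $\cN_d$ and $\Delta_d$ have the same parity, as they must.

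\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l||c|l}
\hline
$d$ & $\Delta_d$ & $d$ & $\Delta_d$\\
\hline\hline
3 & $8n$ & 4 & $40n^2+2n+7$\\
5 & $32n$ & 6 & $240n^2+28$\\
7 & $\frac13(896n^3+544n)$ & 8 & $896n^4+1464n^2-8n+121$\\
9 & $\frac13(7616n^3-144n^2+2680n)$ & 10 & $9856n^4-384n^3+8168n^2-56n+472$\\
\hline
\end{tabular}
\caption{The excess of CP-even over CP-odd operators for $n$ flavors.}
\label{tab:delta}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{c|r|r|r|r}
\hline
 & \multicolumn{2}{c|}{$n=1$} & \multicolumn{2}{c}{$n=3$}\\
$d$ & CP-even & CP-odd & CP-even & CP-odd\\
\hline\hline
3 & 12 & 4 & 84 & 60\\
4 & 161 & 112 & 5765 & 5392\\
5 & 628 & 596 & 33192 & 33096\\
6 & 5278 & 5010 & 931740 & 929552\\
7 & 32836 & 32356 & 9066580 & 9057972\\
8 & 237444 & 234971 & 160616448 & 160530599\\
9 & 1596704 & 1593320 & 1914947564 & 1914876772\\
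10 & 11039422 & 11021366 & 27329494790 & 27328633006\\
\hline
\end{tabular}
\caption{The numbers of CP-even and CP-odd operators.}
\label{tab:cp}
\end{table}

\paragraph{Comparison at NLO.}
There are 33 bosonic operators at $d=4$. The constant term 7 of $\Delta_4$ divides them into 20 even and 13 odd ones. This agrees with the explicit basis of Ref.~\cite{BCK}, which has $11+9$ even and $4+9$ odd operators. Ref.~\cite{SWY} finds 19 even operators and notes that the type $D\bft^2\bfv^3$ is absent from its list. That type is the CP-even operator $\mathcal O_{D6}$ of Ref.~\cite{BCK}.

For $n=1$ the fermionic part of $\Delta_4$ is 42. This matches the self-conjugate products of neutral currents: 36 products of the eight color-singlet currents, and 6 products of two different octet currents.

In total we find 173 CP-even operators at NLO for $n=1$, whereas the series called CP-even in Ref.~\cite{SWY} contains 101. That series is an average over four branches, which imposes two discrete symmetries separately. Invariance under CP alone requires the two-branch average in Eq.~\eqref{eq:pm}.

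\paragraph{Large chiral dimension.}
We apply Eq.~\eqref{eq:llt} to $R_+$, with $K=SU(2)\times SU(2)_c$ and $k=\lfloor d/2\rfloor$. At each level $R_+$ has half of the bosons and half of the fermions. Hence $Z_+(\beta)=Z(\beta)^{1/2}$, and we may use the same $\beta$ as in Eq.~\eqref{eq:saddle}.

The group $\Gamma$ is trivial: the level-one singlets force $\tau=0$, the leptons force $u=1$, and the quarks force $z=1$. By Eq.~\eqref{eq:half}, $F=1-q^2$ for even $d$ and $F=(1-q)\tr u$ for odd $d$. In both cases $F_0=2\beta$. Eq.~\eqref{eq:var} gives $v_0\simeq6A_3\beta^{-5}$ and $v_u\simeq4A_3\beta^{-5}$, while the color variance has the same leading term as $v_{SU(3)}$ in Eq.~\eqref{eq:vint}. Therefore
\begin{equation}
\Delta_d^2\simeq\frac{9\,\beta^{31}e^{\beta d}Z(\beta)}{2^{10}\pi^9A_3^4(n+3)^3}\,.
\end{equation}
On dividing by Eq.~\eqref{eq:Nbeta}, all exponential factors cancel:
\begin{equation}
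\boxed{\;\frac{\Delta_d^2}{\cN_d}=\frac{128\,\pi^{9/2}}{9\sqrt3}\,(n+3)\sqrt{\frac{n(2n+3)}{A_3}}\;\lambda^{11/2}\,\Big[1+O\big(d^{-1/4}\ln d\big)\Big]\,.\;}
\label{eq:sqrt}
\end{equation}
Thus $\Delta_d$ grows as $d^{11/16}\sqrt{\cN_d}$, and the fraction of CP-odd operators tends to $\frac12$ from below. The halving of the exponent is analogous to the effect of a rotation of order two on a thermal partition function~\cite{BLPSX}.

\section{Conclusion}
\label{sec:conc}

We have extended the operator counting of the HEFT from a finite table to statements that hold at arbitrary chiral dimension.
\begin{itemize}
\item The fermion character factorizes into six identical factors. This gives the two highest flavor coefficients of $\cN_d$ in closed form.
\item A uniform bound on the plethystic exponential turns the saddle-point estimate into a proved asymptotic formula, for both assignments of the spurion dimension.
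\item The CP excess reduces to an ordinary counting problem with half the fields at half the order. This gives its sign at all orders, its exact value up to $d=10$, and its growth.
\end{itemize}

We have not found the lower flavor coefficients for general $d$, so the full polynomials beyond $d=10$ still require an order-by-order evaluation. The proof of Eq.~\eqref{eq:llt} does not use the particular field content of the HEFT, and it applies to any other EFT built from towers that meets the three assumptions of Sec.~\ref{sec:limit}.

\begin{thebibliography}{99}
\bibitem{BCK} G.~Buchalla, O.~Cat\`a and C.~Krause, \emph{Complete Electroweak Chiral Lagrangian with a Light Higgs at NLO}, arXiv:1307.5017.
\bibitem{Brivio} I.~Brivio, J.~Gonzalez-Fraile, M.~C.~Gonzalez-Garcia and L.~Merlo, \emph{The complete HEFT Lagrangian after the LHC Run I}, arXiv:1604.06801.
\bibitem{SXY1} H.~Sun, M.-L.~Xiao and J.-H.~Yu, \emph{Complete NLO operators in the Higgs effective field theory}, arXiv:2206.07722.
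\bibitem{SXY2} H.~Sun, M.-L.~Xiao and J.-H.~Yu, \emph{Complete NNLO operator bases in Higgs effective field theory}, arXiv:2210.14939.
\bibitem{LM} L.~Lehman and A.~Martin, \emph{Hilbert Series for Constructing Lagrangians: expanding the phenomenologist's toolbox}, arXiv:1503.07537.
\bibitem{HLMM15} B.~Henning, X.~Lu, T.~Melia and H.~Murayama, \emph{2, 84, 30, 993, 560, 15456, 11962, 261485, \dots: Higher dimension operators in the SM EFT}, arXiv:1512.03433.
\bibitem{HLMM17} B.~Henning, X.~Lu, T.~Melia and H.~Murayama, \emph{Operator bases, $S$-matrices, and their partition functions}, arXiv:1706.08520.
\bibitem{Graf22} L.~Gr\'af, B.~Henning, X.~Lu, T.~Melia and H.~Murayama, \emph{Hilbert Series, the Higgs Mechanism, and HEFT}, arXiv:2211.06275.
\bibitem{SWY} H.~Sun, Y.-N.~Wang and J.-H.~Yu, \emph{Hilbert Series and Operator Counting on the Higgs Effective Field Theory}, arXiv:2211.11598.
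\bibitem{AR} R.~Alonso and S.~U.~Rahaman, \emph{Counting and building operators in theories with hidden symmetries and application to HEFT}, arXiv:2412.09463.
\bibitem{KMO} D.~Kondo, H.~Murayama and R.~Okabe, \emph{23, 381, 6242, 103268, 1743183, \dots: Hilbert series for CP-violating operators in SMEFT}, arXiv:2212.02413.
\bibitem{MP} T.~Melia and S.~Pal, \emph{EFT Asymptotics: the Growth of Operator Degeneracy}, arXiv:2010.08560.
\bibitem{CMP} W.~Cao, T.~Melia and S.~Pal, \emph{Universal fine grained asymptotics of free and weakly coupled Quantum Field Theory}, arXiv:2111.04725.
\bibitem{dMKR} R.~de Mello Koch and S.~Ramgoolam, \emph{Free field primaries in general dimensions: counting and construction with rings and modules}, arXiv:1806.01085.
\bibitem{GLMQ} B.~Grinstein, X.~Lu, C.~Mir\'o and P.~Qu\'ilez, \emph{Most general EFTs from spurion analysis: Hilbert series and Minimal Lepton Flavor Violation}, arXiv:2412.16285.
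\bibitem{Graf20} L.~Gr\'af, B.~Henning, X.~Lu, T.~Melia and H.~Murayama, \emph{2, 12, 117, 1959, 45171, 1170086, \dots: A Hilbert series for the QCD chiral Lagrangian}, arXiv:2009.01239.
\bibitem{GSE} B.~L.~Granovsky, D.~Stark and M.~Erlihson, \emph{Meinardus' theorem on weighted partitions: extensions and a probabilistic proof}, Adv.\ Appl.\ Math.\ {\bf 41} (2008) 307.
\bibitem{KS} J.~P.~Keating and N.~C.~Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Commun.\ Math.\ Phys.\ {\bf 214} (2000) 57.
\bibitem{Mein} G.~Meinardus, \emph{Asymptotische Aussagen \"uber Partitionen}, Math.\ Z.\ {\bf 59} (1954) 388.
\bibitem{BLPSX} N.~Benjamin, J.~Lee, S.~Pal, D.~Simmons-Duffin and Y.~Xu, \emph{Angular fractals in thermal QFT}, arXiv:2405.17562.
\end{thebibliography}
\end{document}
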